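\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Card}{\mathrm{Card}}

\begin{document}

\title{The particle cloud at exceptional times of the singular birth-death model and of the Brownian fan}
\author{Claude}
\date{Autonomous unpublished manuscript}
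\maketitle

\begin{abstract}
In the singular birth-death model, Brownian excursions leave the origin at infinite rate, and infinitely many of them are alive on a set of times of dimension $1/2$. We determine which infinite configurations occur at these times. A deterministic, summable, non-increasing sequence $(a_n)$ is asymptotically equivalent to the ordered heights of the particles at some time, up to a shift of the index, if and only if $(a_1\cdots a_{n-1}/a_n)^{1/n}\to\infty$. For the full Brownian fan the criterion has an extra factor $n!$ under the root. In both systems we prove zero-infinity laws, for every Hausdorff measure, for the times with a given configuration and for the times at which a monotone function has infinite sum over the particles. We also show that the maximal number of particles above height $\epsilon$ is $\log_2\log(1/\epsilon)+O(1)$, and we compute the multifractal spectrum of this number. As a consequence we obtain the exact modulus of continuity of the workload of the fan.
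\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
A population with an infinite birth rate can be finite at every given time and yet infinite at some random times. An example is the Brownian fan, which Hairer and Weare \cite{HW} obtained as the continuum limit of a branching Monte Carlo algorithm. Each of its particles produces offspring at constant rate, and the paths of the offspring are drawn from It\^o's excursion measure. Hairer and Weare showed that the number $N_t$ of particles has an exponential moment for fixed $t$, and that the set $\T=\{t:N_t=\infty\}$ of exceptional times is nevertheless dense. They also bounded the modulus of continuity of the workload $\int_0^tN_u\dif u$ by a multiple of $h\log(1/h)$.

The singular birth-death model of Kou \cite{Kou} is the first generation of a fan whose ancestor stays at the origin. Kou proved that $\dim\T=1/2$ in both systems. For the first generation Kou also studied the cloud of particles that surrounds the origin at an exceptional time. Let $f\geq0$ be even, continuous and non-decreasing on $[0,\infty)$, and let $\T(f)$ be the set of times at which $f$ has infinite sum over the particles. By \cite[Theorem 1.3]{Kou}, $\T(f)$ is non-empty if and only if
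\begin{equation}\label{kou}
\int_{0+}\frac{f(x)}{x\log(1/x)}\dif x=\infty,
\end{equation}
and then $\dim\T(f)=1/2$. This identifies $\log\log(1/\epsilon)$ as the order of magnitude of the number of particles beyond distance $\epsilon$ in the densest clouds. It leaves open the constant, the question of which clouds actually occur and how often, and the effect of the later generations.

Our first aim is to classify the clouds. We give a necessary and sufficient condition for a deterministic sequence $(a_n)$ to describe the cloud up to asymptotic equivalence. More generally we find every Hausdorff measure of the corresponding set of times. The form of the condition can be guessed as follows. A particle of height about $a$ lives for a time about $a^2$, and such particles are born at a rate about $1/a$. Hence the expected number of chains of $n$ particles with heights about $a_1,\dots,a_n$ and nested lifetimes is, up to an exponential factor,
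\begin{equation*}
\frac1{a_1}\cdot\frac{a_1^2}{a_2}\cdots\frac{a_{n-1}^2}{a_n}=\frac{a_1\cdots a_{n-1}}{a_n}.
\end{equation*}
In the fan the $k$-th particle of the chain has $k$ possible parents, which gives a further factor $n!$. Our criterion is fine enough to detect this factor.

Our second aim is to find every Hausdorff measure of $\T(f)$. The answer is a single series test involving both $f$ and the gauge function. It contains the test \eqref{kou} and both dimension formulas above, and it extends the test to the whole fan.

Finally, we determine the maximal size of the cloud up to rounding, and the dimension of the times at which the cloud has any given fraction of that size. The first of these results replaces the bound $h\log(1/h)$ of \cite{HW} by the sharp modulus $h\log_2\log(1/h)$.

For the first generation, $\T$ is the set of points covered infinitely often by a Poisson family of intervals. Such sets are well understood. Their dimension was computed by Jaffard \cite{Jaffard} and, for random arcs, by Fan and Wu \cite{FW}. Durand \cite{DurandLevy,DurandArcs} found their Hausdorff measure for every gauge, so the case $f\equiv1$ of Theorem \ref{thm:f} for the first generation is essentially his. These results do not say how many intervals cover a point. That question was studied by Fan \cite{FanDv} and by Barral and Fan \cite{BF} for arcs of lengths such as $c/k$, where typical points are already covered infinitely often and the count is of logarithmic order. Here the lengths are summable, and the count is of a different nature.

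Our lower bounds use a multiplicative cascade and its size-biased law, in the manner of Kahane and Peyri\`ere \cite{KP}. The birth times of the fan form a self-exciting process, and we borrow two devices from that theory: the generating functional of Hawkes and Oakes \cite{HO} and Poisson embedding \cite{BM}. We prove the versions that we need.

The paper is organized as follows. The results are stated in the remainder of this section. Section \ref{sec:model} contains a moment bound and a Poisson construction of the fan. Section \ref{sec:profile} treats prescribed clouds, Section \ref{sec:f} the sets $\T(f)$, and Section \ref{sec:size} the maximal size and the spectrum.

\subsection{Main results}
Let $\mathcal E$ be the space of continuous functions $e:\R\to\R$ that are non-zero exactly on an interval $(0,\xi(e))$ with $0<\xi(e)<\infty$. Let $\n$ be It\^o's measure on $\mathcal E$, with entrance law
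\begin{equation*}
\n_t(\dif x)=\frac{|x|}{\sqrt{2\pi t^3}}\exp\Big(-\frac{x^2}{2t}\Big)\dif x
\end{equation*}
and the transitions of Brownian motion killed at zero. Fix $\rho>0$ and put $\lambda=\rho\dif s\otimes\n$ on $\R^+\times\mathcal E$. A \emph{particle} is a pair $(s,e)$. It is \emph{alive} at time $t$ if $s<t<s+\xi(e)$, and its \emph{height} at time $t$ is $|e(t-s)|$.

\begin{definition}
The first generation is a Poisson point process with intensity $\lambda$. Recursively and independently, the children of a particle form a Poisson point process whose intensity is $\lambda$ restricted to the times $s$ at which that particle is alive. The \emph{singular birth-death model} is the first generation, and the \emph{Brownian fan} is the union of all generations. We set $\kappa=0$ for the former and $\kappa=1$ for the latter.
\end{definition}

In the fan a child starts from the position of its parent, so its height is its distance from its birthplace. In \cite{HW} the ancestor moves and has a finite lifetime, and the excursions have one sign. Up to the value of $\rho$, this does not affect the heights while the ancestor is alive.

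\emph{All results below hold for both values of $\kappa$.} Let $r_1(t)\geq r_2(t)\geq\cdots$ be the heights of the particles alive at time $t$, padded with zeros, and let
\begin{equation*}
N_t(\epsilon)=\Card\{n:r_n(t)>\epsilon\},\qquad N_t=N_t(0),\qquad \T=\{t:N_t=\infty\}.
\end{equation*}
A \emph{gauge} is a non-decreasing function $\varphi:(0,\infty)\to(0,\infty)$ such that $\varphi(r)/r$ is non-increasing, which is the usual normalization on the line. The associated Hausdorff measure is $\Hm^\varphi$, and we write $\Hm^\alpha$ when $\varphi(r)=r^\alpha$. We allow $\varphi(0+)>0$; in particular $\varphi\equiv1$ gives the counting measure $\Hm^0$. An \emph{interval} $I$ is a bounded subinterval of $\R^+$ of positive length $|I|$.

A \emph{profile} is a deterministic, summable, non-increasing sequence $a=(a_n)_{n\geq1}$ of positive numbers. Theorem \ref{thm:max} shows that summability is no restriction. The times with profile $a$ form the set
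\begin{equation*}
\T[a]=\Big\{t:\lim_{n\to\infty}\frac{r_{n+k}(t)}{a_n}=1\text{ for some }k\in\mathbb Z\Big\}.
\end{equation*}

\begin{theorem}\label{thm:profile}
Let $a$ be a profile, let $\varphi$ be a gauge, and put
\begin{equation*}
Z_n=(n!)^\kappa\,\frac{a_1\cdots a_{n-1}}{a_n}\,\varphi(a_n^2).
\end{equation*}
\begin{enumerate}[label=(\roman*)]
\item If $Z_n^{1/n}\to\infty$, then almost surely $\Hm^\varphi(\T[a]\cap I)=\infty$ for every interval $I$.
\item Otherwise $\Hm^\varphi(\T[a])=0$ almost surely.
\end{enumerate}
In particular, $\T[a]$ is almost surely dense if $\big((n!)^\kappa a_1\cdots a_{n-1}/a_n\big)^{1/n}\to\infty$, and almost surely empty otherwise.
\end{theorem}

\begin{remark}
A profile with $a_n=n^\beta\exp(-2^n)$ for large $n$ occurs if and only if $\beta+\kappa>0$. Thus the cloud $r_n\sim\exp(-2^n)$ is seen at a dense set of times in the fan, and is never seen in the singular birth-death model.
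\end{remark}

Next, for a non-decreasing $f:(0,\infty)\to[0,\infty)$, not necessarily continuous, let
\begin{equation*}
\T(f)=\Big\{t:\sum_{n:\,r_n(t)>0}f(r_n(t))=\infty\Big\}.
\end{equation*}
Given a gauge $\varphi$, put $\Phi(x)=\int_x^1\varphi(u^2)u^{-2}\dif u$. If $\Phi(0+)=\infty$, define
\begin{equation}\label{eps}
\epsilon_0=\tfrac12,\qquad \epsilon_{n+1}=\max\big\{x\in(0,\epsilon_n^2]:\Phi(x)\geq1/\epsilon_n\big\}.
\end{equation}

\begin{theorem}\label{thm:f}
Let $\varphi$ be a gauge. If $\Phi(0+)<\infty$, then $\Hm^\varphi(\T)=0$ almost surely. If $\Phi(0+)=\infty$, then almost surely, for every $f$ as above and every interval $I$,
\begin{equation*}
\Hm^\varphi(\T(f)\cap I)=\begin{cases}0&\text{if }\sum_nf(\epsilon_n)<\infty,\\ \infty&\text{if }\sum_nf(\epsilon_n)=\infty.\end{cases}
\end{equation*}
\end{theorem}

\begin{remark}
For $\varphi\equiv1$ we have $\epsilon_n=2^{-2^n}$, and the series diverges exactly when \eqref{kou} holds. For $\varphi(r)=r^\alpha$ with $\alpha<1/2$, the ratios $\log\epsilon_{n+1}/\log\epsilon_n$ lie between $2$ and a constant, so the test is the same. This recovers $\dim\T(f)=1/2$. At $\alpha=1/2$ the test changes, because $\epsilon_{n+1}=\exp(-1/\epsilon_n)$ is a tower of exponentials. For example $\Hm^{1/2}(\T)=\infty$, whereas $\Hm^{1/2}(\T(f))=0$ for the critical function of \cite{Kou}, which equals $1/\log\log(1/x)$ near zero.
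\end{remark}

The last two theorems concern the number of particles in the cloud.

\begin{theorem}\label{thm:max}
Almost surely, the following hold for every compact interval $I$.
\begin{enumerate}[label=(\roman*)]
\item The limit $W(t)=\lim_n2^{-n}\log(1/r_n(t))$ exists in $(0,\infty]$ for every $t\in I$. It attains a finite minimum $W_I$ on $I$, and
\begin{equation*}
\max_{t\in I}r_n(t)=\exp\big(-(W_I+o(1))2^n\big).
\end{equation*}
\item As $\epsilon\downarrow0$,
\begin{equation*}
\max_{t\in I}N_t(\epsilon)=\big\lfloor\log_2\log(1/\epsilon)-\log_2W_I+o(1)\big\rfloor.
\end{equation*}
\item As $h\downarrow0$,
\begin{equation*}
\sup_{[t,t+h]\subseteq I}\frac1h\int_t^{t+h}N_u\dif u=\log_2\log(1/h)+O(1).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
If $f$ is continuous and \eqref{kou} fails, then by (i) the series $\sum_nf(r_n(t))$ converges locally uniformly. So the continuity statement of \cite[Theorem 1.3]{Kou} also holds for the fan. We do not identify the law of $W_I$.
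\end{remark}

For $\theta\in[0,1]$ let
\begin{equation*}
\T_\theta=\Big\{t\in\T:\lim_{\epsilon\downarrow0}\frac{N_t(\epsilon)}{\log_2\log(1/\epsilon)}=\theta\Big\},\qquad D(\theta)=\frac12\cdot\frac{2^{1/\theta}-2}{2^{1/\theta}-1},
\end{equation*}
with $D(0)=1/2$. By Theorem \ref{thm:max}, no limit larger than $1$ is possible.

\begin{theorem}\label{thm:spectrum}
Almost surely, for every $\theta\in[0,1]$ and every interval $I$,
\begin{equation*}
\dim(\T_\theta\cap I)=D(\theta)\qquad\text{and}\qquad\Hm^{D(\theta)}(\T_\theta\cap I)=\infty.
\end{equation*}
\end{theorem}

We end this section with some conventions. The probability space is complete. A time horizon $T<\infty$ is fixed in each proof, and $C$ is a constant that depends only on $\rho$, $T$ and any subscripts, and may change between occurrences. We write $\|e\|=\sup|e|$. For a gauge $\varphi$ we put
\begin{equation*}
\varphi_j=\varphi(4^{-j}),\qquad g_j=4^j\varphi_j,
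\end{equation*}
so that $\varphi_j$ is non-increasing and $g_j$ is non-decreasing. The \emph{cost} of a family of intervals $J$ is $\sum_J\varphi(|J|)$. We use the following principle repeatedly. Suppose that random sets $B_n$ are covered by families of intervals whose lengths tend to zero uniformly and whose expected costs are summable. Then $\Hm^\varphi(\limsup B_n)=0$ almost surely, and if $\varphi\equiv1$ then $B_n$ is empty for all large $n$.

\section{Moment bounds and construction of the model}\label{sec:model}

We use the standard identities
\begin{equation}\label{ito}
\n(\xi>t)=\sqrt{\frac2{\pi t}},\qquad\n(\|e\|\geq x)=\frac1x,\qquad\int_0^\infty\n_t(\dif x)\dif t=\dif x,
\end{equation}
and the fact that the image of a set $G\subseteq\mathcal E$ under $e\mapsto x\,e(\cdot/x^2)$ has measure $\n(G)/x$. See \cite[Chapter XII]{RY} and \cite[Section 2]{Kou}. For the Laplace functional and the Mecke formula of a Poisson process we refer to \cite[Chapters 3--5]{LP}.

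\subsection{Moment bounds}
\begin{lemma}\label{lem:moment}
Let $A_1,\dots,A_n\subseteq[0,T]\times\mathcal E$ be measurable. The expected number of $n$-tuples of distinct particles in $A_1\times\cdots\times A_n$ is at most $C^n(n!)^\kappa\prod_i\lambda(A_i)$.
\end{lemma}
\begin{proof}
For $\kappa=0$ this is the Mecke formula, so let $\kappa=1$. A $\lambda$-null set almost surely contains no particle, so we may assume $0<\lambda(A_i)<\infty$.

Let $h\geq0$ be a measurable function vanishing outside $[0,T]\times\mathcal E$. Define $v_0=0$ and
\begin{equation*}
v_{m+1}(s)=\rho\int\Big[(1+h(s,e))\exp\Big(\int_s^{s+\xi(e)}v_m\Big)-1\Big]\n(\dif e).
\end{equation*}
These functions vanish for $s>T$. Consider a parent alive on $(u,u')$, and the product of $1+h$ over $m$ generations of its descendants. By the Laplace functional and induction on $m$, this product has expectation $\exp\int_u^{u'}v_m$.

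Put $\beta=32\rho^2$ and $|v|_\beta=\int_0^T\exp(\beta s)v(s)\dif s$. We have $(1+h)\exp(x)-1\leq3h+2x$ for $x\in[0,1]$. So if $|v_m|_\beta\leq1$, then
\begin{equation*}
v_{m+1}(s)\leq3\rho\int h(s,e)\n(\dif e)+2\rho\int_s^Tv_m(u)\,\n(\xi>u-s)\dif u.
\end{equation*}
By \eqref{ito}, $\int_0^\infty\exp(-\beta u)\n(\xi>u)\dif u=\sqrt{2/\beta}=1/(4\rho)$. Therefore
\begin{equation*}
|v_{m+1}|_\beta\leq3\exp(\beta T)\int h\dif\lambda+\tfrac12|v_m|_\beta.
\end{equation*}
Let $c_T=\exp(-\beta T)/6$. If $\int h\dif\lambda\leq c_T$, it follows that $|v_m|_\beta\leq1$ for all $m$. By monotone convergence, $\E\prod_y(1+h(y))\leq3$, where the product runs over all particles.

Now take $h=\sum_ih_i$ with $h_i=c_T\ind_{A_i}/(n\lambda(A_i))$. Expanding the product gives
\begin{equation*}
\prod_y(1+h(y))\geq\sum_{y_1,\dots,y_n\text{ distinct}}h_1(y_1)\cdots h_n(y_n).
\end{equation*}
Hence the expected number of tuples is at most $3(n/c_T)^n\prod_i\lambda(A_i)$, and $n^n\leq3^nn!$.
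\end{proof}

In particular, for each $x>0$ only finitely many particles born before $T$ ever reach height $x$. So the functions $r_n$ are well defined and continuous. All our upper bounds come from the next lemma.

\begin{lemma}\label{lem:cover}
Let $0<x_i\leq x_i'\leq\infty$ for $1\leq i\leq n$, and let $0<\ell\leq\min(1,x_1^2,\dots,x_n^2)$. Consider the times $t\in[0,T]$ at which $n$ distinct particles have heights in $[x_1,x_1'],\dots,[x_n,x_n']$ respectively. They can be covered by intervals of length $\ell$ whose expected number is at most
\begin{equation*}
C^n(n!)^\kappa\,\ell^{-1}\prod_{i=1}^n\min\big\{x_i'-x_i+\sqrt\ell,\ 1/x_i\big\}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $J=[u,u+\ell]\subseteq[0,T+1]$, and let $A_i$ be the set of pairs $(s,e)$ whose height lies in $[x_i,x_i']$ at some time in $J$. By \eqref{ito}, $\lambda(A_i)\leq C/x_i$, and the pairs in $A_i$ with $s\in J$ have measure at most $\rho\ell/x_i\leq\rho\sqrt\ell$.

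The other pairs in $A_i$ are alive at time $u$. By \eqref{ito}, their positions at that time have intensity at most $\rho\dif x$. For a Brownian motion $B$, the Markov property bounds their measure by
\begin{equation*}
\rho\int_\R\pr\Big[\max_{[0,\ell]}|B|\geq\mathrm{dist}(|x|,[x_i,x_i'])\Big]\dif x\leq C(x_i'-x_i+\sqrt\ell).
\end{equation*}
Apply Lemma \ref{lem:moment} to each of the at most $C/\ell$ intervals $J=[k\ell,(k+1)\ell]$, $k\geq0$, that meet $[0,T]$.
\end{proof}

\subsection{Construction from one Poisson process}
Let $\mathbb X=\R^+\times\N_0\times\mathcal E$, and let $\bar\lambda$ be the product of $\lambda$ with the counting measure on $\N_0=\{0,1,\dots\}$. We view $(s,k,e)\in\mathbb X$ as the particle $(s,e)$ with \emph{label} $k$. For countable $\omega\subseteq\mathbb X$ define $\A_0(\omega)=\emptyset$,
\begin{equation*}
\A_{m+1}(\omega)=\big\{(s,k,e)\in\omega:k\leq\kappa\,\Card\{y\in\A_m(\omega):y\text{ is alive at }s\}\big\},
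\end{equation*}
with $0\cdot\infty=0$, and $\A(\omega)=\bigcup_m\A_m(\omega)$. These sets increase with $m$ and with $\omega$. The points of $\A_m(\omega)$ born before $s$ are determined by the points of $\omega$ born before $s$. From now on $\Xi$ is a Poisson process on $\mathbb X$ with intensity $\bar\lambda$.

\begin{lemma}\label{lem:embed}
With its labels erased, $\A(\Xi)$ has the law of the particle system.
\end{lemma}
\begin{proof}
This is clear for $\kappa=0$. For $\kappa=1$, start from a fan. Let $L_m(s)$ be the number of particles of the first $m$ generations alive at time $s$, with $L_0=0$ and $L_{-1}=-1$. It is finite for almost every $s$ by Lemma \ref{lem:moment}. Give each particle $(s,e)$ of generation $m+1$ an independent uniform label in $\{L_{m-1}(s)+1,\dots,L_m(s)\}$. Given the first $m$ labelled generations, generation $m+1$ is then a Poisson process with intensity $\bar\lambda$ on
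\begin{equation*}
D_{m+1}=\{(s,k,e):L_{m-1}(s)<k\leq L_m(s)\}.
\end{equation*}
The sets $D_m$ are disjoint.

Let $\Xi'$ be an independent copy of $\Xi$. For $0\leq m\leq\infty$, let $\Xi_m$ consist of the first $m$ labelled generations and the points of $\Xi'$ outside $\bigcup_{l\leq m}D_l$. Given the first $m$ labelled generations, each of $\Xi_m$ and $\Xi_{m+1}$ consists of these generations and a Poisson process with intensity $\bar\lambda$ outside $\bigcup_{l\leq m}D_l$. So for every finite $m$, $\Xi_m$ has the law of $\Xi_0=\Xi'$. On a set $B$ of finite measure, $\Xi_m$ and $\Xi_\infty$ differ with probability at most $2\E\bar\lambda(B\cap\bigcup_{l>m}D_l)$, which tends to zero. Hence $\Xi_\infty$ has the law of $\Xi$. Finally, induction shows that $\A_m(\Xi_\infty)$ consists of the first $m$ generations.
\end{proof}

We may therefore assume that the system is $\A(\Xi)$. The next lemma bounds the effect of inserting extra particles.

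\begin{lemma}\label{lem:renewal}
Let $\Sigma\subseteq\mathbb X$ be deterministic and countable, with $\nu(s)$ points alive at time $s$. For $t\leq T$, the expected number of points of $\Xi\cap\A(\Xi\cup\Sigma)$ alive at time $t$ is at most
\begin{equation*}
C\int_0^t\frac{1+\nu(s)}{\sqrt{t-s}}\dif s.
\end{equation*}
\end{lemma}
\begin{proof}
Let $u_m(t)$ be the same expectation with $\A_m$ in place of $\A$, and let $k(t)=\rho\,\n(\xi>t)$. A point added at time $s$ does not change which earlier points belong to $\A_m$. The expected number of labels that place it in $\A_{m+1}$ is thus at most $1+\nu(s)+u_m(s)$. The Mecke formula gives $u_{m+1}\leq k*(1+\nu+u_m)$, so $u_m\leq\sum_{l\geq1}k^{*l}*(1+\nu)$. Since $k^{*l}(t)=(\rho\sqrt2)^lt^{l/2-1}/\Gamma(l/2)$, we have $\sum_lk^{*l}(t)\leq Ct^{-1/2}$ on $(0,T]$. Let $m\to\infty$.
\end{proof}

\section{Exceptional times with a given profile}\label{sec:profile}
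\subsection{A random measure on a Cantor-like set}
Let $\D_j$ be the family of intervals $[i4^{-j},(i+1)4^{-j})$, $i\in\N_0$, said to be of \emph{level} $j$. Let $I_j(t)$ be the one that contains $t$.

Fix $I_0\in\D_{j_0}$ and an integer $n_0$. For $n>n_0$ let $\J_n$ be a finite non-empty set of integers larger than $j_0$, called a \emph{window}, with $\max\J_n<\min\J_{n+1}$. Let $(\pi_j)_{j\in\J_n}$ be a probability vector. For $j$ in some window and $I\in\D_j$ with $I\subseteq I_0$, let $\chi_I$ be independent Bernoulli variables with mean $p_j>0$. Put
\begin{equation*}
Y_n(t)=\sum_{j\in\J_n}\frac{\pi_j}{p_j}\chi_{I_j(t)},\qquad K=\{t\in I_0:Y_n(t)>0\text{ for all }n>n_0\},
\end{equation*}
and
\begin{equation*}
V_j=\sum_{i\in\J_n,\ i\leq j}\frac{\pi_i}{p_i}\quad(j\in\J_n),\qquad\Pi_n=\prod_{m=n_0+1}^nV_{\max\J_m}.
\end{equation*}
Let $M_k(t)$ be obtained from the product $\prod_{n>n_0}Y_n(t)$ by replacing $\chi_{I_j(t)}/p_j$ with $1$ for all $j>k$. Then $(M_k(t))_{k\geq j_0}$ is a non-negative martingale with $M_{j_0}=1$. Put $\mu_k(\dif t)=M_k(t)\dif t$.

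\begin{proposition}\label{prop:cascade}
Let $\varphi$ be a gauge. Suppose that
\begin{equation}\label{hyp}
\Pi_{n-1}V_j\leq\delta_ng_j\quad\text{for all }n>n_0,\ j\in\J_n,\qquad\text{where }\Delta:=\sum_{n>n_0}\delta_n<\infty.
\end{equation}
Then there is a random measure $\mu$, carried by $K$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\mu_k(I)\to\mu(I)$ in $L^2$ for every $I\subseteq I_0$ in $\bigcup_j\D_j$.
\item $\pr[\mu=0]\leq\Delta\,\varphi(|I_0|)/|I_0|$.
\item If $\varphi(0+)=0$, then almost surely every Borel set of positive $\mu$-measure has infinite $\Hm^\varphi$-measure.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $w_j=\pi_j\delta_n$ for $j\in\J_n$, and $w_j=0$ outside the windows, so that $\sum_jw_j=\Delta$. Outside the windows $M_j=M_{j-1}$. For $j\in\J_n$ and $I'\in\D_j$ we have, on $I'$,
\begin{equation*}
M_j-M_{j-1}=Y_{n_0+1}\cdots Y_{n-1}\,\pi_j\,(\chi_{I'}/p_j-1).
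\end{equation*}
The product $Y_{n_0+1}\cdots Y_{n-1}$ is constant on $I'$, has mean one and is at most $\Pi_{n-1}$. So by \eqref{hyp},
\begin{equation*}
\E\big[(\mu_j(I')-\mu_{j-1}(I'))^2\big]\leq|I'|^2\,\Pi_{n-1}\pi_j^2/p_j\leq|I'|\,w_j\varphi_j.
\end{equation*}
These increments are orthogonal for distinct pairs $(j,I')$. Hence for $I\in\D_k$ the martingale $\mu_j(I)$ converges in $L^2$ to a limit $\mu(I)$, and
\begin{equation}\label{var}
\E\big[(\mu(I)-\mu_k(I))^2\big]\leq|I|\sum_{j>k}w_j\varphi_j.
\end{equation}
The limits are additive, so they define a measure on the space of nested sequences of $4$-adic intervals. Since $\E\mu(I)=|I|$, the countably many sequences that converge to $4$-adic endpoints almost surely carry no mass. Thus $\mu$ is a measure on $I_0$. It vanishes on every interval of level $\max\J_n$ on which $Y_n=0$, so it is carried by $K$. This proves (i). Part (ii) follows from \eqref{var} with $I=I_0$ and Chebyshev's inequality.

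For (iii), let $n\geq n_0+2$ and $\min\J_n\leq k<\min\J_{n+1}$, and let $j$ be the largest element of $\J_n$ not exceeding $k$. Applying \eqref{hyp} to $j$ and to $\max\J_{n-1}$ gives
\begin{equation*}
M_k\leq\Pi_{n-1}(V_j+1)\leq(\delta_n+\delta_{n-1})g_k.
\end{equation*}
Fix $\eta>0$. There is therefore a deterministic $k_1$ such that $\mu_k(I)\leq\eta\varphi_k$ for all $k\geq k_1$ and $I\in\D_k$. If such an $I$ has $\mu(I)>2\eta\varphi_k$, then $\mu(I)-\mu_k(I)\geq\mu(I)/2\geq\eta\varphi_k$, and so
\begin{equation*}
\mu(I)\leq\frac{2(\mu(I)-\mu_k(I))^2}{\eta\varphi_k}.
\end{equation*}
Summing over $I\in\D_k$ and using \eqref{var}, we obtain
\begin{equation}\label{bad}
\E\,\mu\{t:\mu(I_k(t))>2\eta\varphi_k\}\leq\frac{2|I_0|}\eta\sum_{j>k}w_j\frac{\varphi_j}{\varphi_k}.
\end{equation}
Let $k_{i+1}$ be the first $k>k_i$ with $\varphi_k\leq\varphi_{k_i}/2$. Then $\sum_{i:k_i<j}\varphi_j/\varphi_{k_i}\leq2$ for every $j$, so \eqref{bad} is summable along $(k_i)$. By the Borel-Cantelli lemma, almost surely $\mu$-almost every $t$ satisfies $\mu(I_{k_i}(t))\leq2\eta\varphi_{k_i}$ for large $i$. For $k_i\leq k<k_{i+1}$ this gives $\mu(I_k(t))\leq4\eta\varphi_k$.

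We conclude with the density argument of Rogers and Taylor \cite{RT}. Let $F_m$ be the set of $t$ with $\mu(I_k(t))\leq4\eta\varphi_k$ for all $k\geq m$. An interval $J$ with $4^{-k-1}<|J|\leq4^{-k}$ and $k\geq m$ meets at most two intervals of $\D_k$. Hence $\mu(J\cap F_m)\leq8\eta\varphi_k\leq32\eta\varphi(|J|)$. It follows that $\Hm^\varphi(A)\geq\mu(A\cap F_m)/(32\eta)$ for every Borel set $A$. Let $m\to\infty$, and then $\eta\to0$ along a sequence.
\end{proof}

\begin{remark}\label{rem:as}
We use the proposition as follows. Let $A$ be a random set. Suppose that for every $I_0$ with $\inf I_0>0$ and all large $n_0$ the proposition applies and $\mu$-almost every point lies in $A$, and that $\Delta\to0$ as $n_0\to\infty$. Then almost surely $\Hm^\varphi(A\cap I)=\infty$ for every interval $I$. Indeed, by (ii), almost surely for every $I_0$ some $n_0$ gives $\mu\neq0$. If $\varphi(0+)=0$ we apply (iii). If $\varphi(0+)>0$, it is enough to observe that $A$ is dense.
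\end{remark}

We now extract the variables $\chi_I$ from $\Xi$, using a variant of the excursion sets in \cite[Section 3.1]{Kou}. For $x>0$ and $\eta\in(0,1]$ let
\begin{equation*}
G(x,\eta)=\big\{e:\ x\leq e(u)\leq(1+\eta)x\text{ for }u\in[x^2,3x^2],\ \|e\|<2x\big\}.
\end{equation*}
By scaling, $\n(G(x,\eta))=c(\eta)/x$. We have $c(\eta)\leq1$ by \eqref{ito}, and $c(\eta)>0$ by the Markov property and the support theorem for Brownian motion. Let $j(x)$ be the integer $j$ with $x^2/4<4^{-j}\leq x^2$. For $b\in\N$ and $I\in\D_{j(x)}$ with $\inf I\geq2x^2$, define
\begin{equation}\label{region}
R_I=(I-x^2-|I|)\times\{0,\dots,b-1\}\times G(x,\eta),\qquad\chi_I=\ind_{\{\Xi(R_I)=1\}}.
\end{equation}
We record three properties.
\begin{enumerate}[label=(R\arabic*)]
\item For each $t\in I$, every point of $R_I$ is born in $(t-3x^2,t-x^2)$ and has height in $[x,(1+\eta)x]$ at time $t$.
\item The regions of distinct intervals with the same $x$ are disjoint. So are regions with parameters $x$ and $x'\leq x/2$, and in that case $j(x')>j(x)$.
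\item We have $\rho bc(\eta)x/4\leq\bar\lambda(R_I)\leq\rho bx$. So if $\rho bx\leq1$, then $\E\chi_I\geq\gamma(\eta)bx$, where $\gamma(\eta)=\rho c(\eta)/12$.
\end{enumerate}

\subsection{Lower bound, Theorem \ref{thm:profile} (i)}\label{sec:proflower}
Assume $Z_n^{1/n}\to\infty$. Since $a$ is summable and monotone, $na_n\to0$, and so $n!\,a_1\cdots a_n\to0$ faster than any exponential. By the definition of $Z_{n+1}$,
\begin{equation*}
\frac{a_{n+1}}{a_n}\leq\frac{\varphi(a_1^2)}{Z_{n+1}}\,(n+1)!\,a_1\cdots a_{n-1}\to0.
\end{equation*}
Choose $\eta_n\to0$ so slowly that $\gamma(\eta_n)\geq4\sup_{m\geq n}Z_m^{-1/m}$ for large $n$. Fix $I_0\in\D_{j_0}$ with $\inf I_0>0$. Take $n_0$ so large that $n_0!\,a_1\cdots a_{n_0}\leq1$ and that, for all $n>n_0$, the inequality for $\gamma(\eta_n)$ holds together with
\begin{equation*}
a_{n+1}\leq a_n/2,\quad\rho na_n\leq1,\quad2a_n^2\leq\inf I_0,\quad j(a_n)>j_0,\quad Z_n^{1/n}\geq4.
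\end{equation*}
Let $\J_n=\{j(a_n)\}$. At this level use \eqref{region} with $x=a_n$, $\eta=\eta_n$ and $b=(n-n_0)^\kappa$. Write $R_n(t)$ for the region attached to $I_{j(a_n)}(t)$.

\begin{lemma}
Condition \eqref{hyp} holds with $\delta_n=2^{-n}$.
\end{lemma}
\begin{proof}
By (R3) and the choice of $\eta_i$,
\begin{equation*}
\Pi_n^{-1}\geq\big(4Z_n^{-1/n}\big)^{n-n_0}\big((n-n_0)!\big)^\kappa a_{n_0+1}\cdots a_n.
\end{equation*}
The first factor is at least $4^n/Z_n$, because $4Z_n^{-1/n}\leq1$. We also have $n!\leq2^nn_0!\,(n-n_0)!$ and $(n_0!)^\kappa a_1\cdots a_{n_0}\leq1$. Hence
\begin{equation*}
\Pi_n^{-1}\geq\frac{2^n(n!)^\kappa a_1\cdots a_n}{Z_n}=\frac{2^na_n^2}{\varphi(a_n^2)}\geq\frac{2^n}{g_{j(a_n)}}.
\end{equation*}
The windows are singletons, so the left side of \eqref{hyp} equals $\Pi_n$.
\end{proof}

Let $\mu$ be the measure given by Proposition \ref{prop:cascade}. For $t\in K$ let $P_n$ be the unique point of $\Xi$ in $R_n(t)$.

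\begin{lemma}\label{lem:active}
For $t\in K$ and $n>n_0$, the point $P_n$ belongs to $\A(\Xi)$, is alive throughout $[t-a_n^2,t]$, and has height in $[a_n,(1+\eta_n)a_n]$ at time $t$.
\end{lemma}
\begin{proof}
The last two claims follow from (R1). If $n_0<i<n$, then $P_i$ is born before $t-a_i^2\leq t-4a_n^2$ and is alive at time $t$. So it is alive when $P_n$ is born. The label of $P_n$ is at most $\kappa(n-n_0-1)$, and induction gives $P_n\in\A_{n-n_0}(\Xi)$.
\end{proof}

It remains to show that the points $P_n$ make up essentially the whole cloud.

\begin{lemma}\label{lem:noextra}
Almost surely, for $\mu$-almost every $t$, only finitely many points of $\A(\Xi)$ outside $\bigcup_nR_n(t)$ are alive at time $t$.
\end{lemma}
\begin{proof}
For $t\in I_0$, let $\Sigma_t$ consist of one point in each $R_n(t)$, chosen according to the normalized measure $\bar\lambda$, independently of each other and of $\Xi$. Put $\Xi^t=\Sigma_t\cup(\Xi\setminus\bigcup_nR_n(t))$. We claim that for measurable $F\geq0$,
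\begin{equation}\label{palm}
\E\int F(t,\Xi)\,\mu(\dif t)=\int_{I_0}\E F(t,\Xi^t)\dif t.
\end{equation}
Let $\mathcal G_k$ be generated by the restriction of $\Xi$ to the complement of all regions of level larger than $k$. On $\mathcal G_k$, the law of $\Xi^t$ has density $M_k(t)$ with respect to the law of $\Xi$. Moreover $\E[\mu(I)\mid\mathcal G_k]=\mu_k(I)$ for $I\in\D_k$, by Proposition \ref{prop:cascade} (i). So \eqref{palm} holds for the indicator of $I\times H$ with $I\in\D_k$ and $H\in\mathcal G_k$. These sets form a $\pi$-system that generates the product $\sigma$-algebra, which proves the claim.

Now $\A(\Xi^t)\subseteq\A(\Xi\cup\Sigma_t)$. By (R1), the number of points of $\Sigma_t$ alive at a time $s\leq t$ satisfies $\nu(s)\leq\sum_n\ind_{\{s>t-3a_n^2\}}$. Thus
\begin{equation*}
\int_0^t\frac{\nu(s)}{\sqrt{t-s}}\dif s\leq2\sqrt3\sum_na_n<\infty.
\end{equation*}
By Lemma \ref{lem:renewal}, applied conditionally on $\Sigma_t$, almost surely only finitely many points of $\A(\Xi^t)\setminus\Sigma_t$ are alive at time $t$. The lemma follows from \eqref{palm}.
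\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile} (i)]
By Lemmas \ref{lem:active} and \ref{lem:noextra}, and since $\eta_n\to0$, $\mu$-almost every $t$ lies in $\T[a]$. As $\Delta=2^{-n_0}$, Remark \ref{rem:as} applies.
\end{proof}

\subsection{Upper bound, Theorem \ref{thm:profile} (ii)}
\begin{proof}[Proof of Theorem \ref{thm:profile} (ii)]
There is $L<\infty$ such that $Z_n\leq L^n$ along a subsequence. Let $\eta\in(0,1/2)$. Let $E_m$ be the set of $t\leq T$ at which there are distinct particles, one for each $i\geq m$, with heights in $[(1-\eta)a_i,(1+\eta)a_i]$. Then $\T[a]\cap[0,T]\subseteq\bigcup_mE_m$.

For large $n$, apply Lemma \ref{lem:cover} to the indices $m\leq i\leq n$ with $\ell=\eta^2a_n^2$. This gives a cover of $E_m$ with expected cost at most
\begin{equation*}
C^n(n!)^\kappa\,\frac{\varphi(a_n^2)}{\eta^2a_n^2}\prod_{i=m}^n(3\eta a_i)\leq C_{a,m,\eta}\,(3C\eta)^nZ_n.
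\end{equation*}
The constant $C$ does not depend on $\eta$, so we may choose $\eta<1/(3CL)$. The expected cost then tends to zero along the subsequence. By Fatou's lemma, $\Hm^\varphi(E_m)=0$ almost surely for every $m$.
\end{proof}

\section{Hausdorff measure of $\T(f)$}\label{sec:f}
On $[2^{-j},2^{-j+1}]$ we have $\varphi_j\leq\varphi(u^2)\leq4\varphi_j$. Therefore
\begin{equation}\label{Phi}
\tfrac12\Phi(2^{-m})\leq\sum_{j=1}^m2^j\varphi_j\leq2\Phi(2^{-m}).
\end{equation}

\subsection{Lower bound}
For gauges close to $r^{1/2}$, a single scale may not supply enough particles. We therefore let each particle of the cloud choose its scale from a long window.

\begin{lemma}\label{lem:flower}
Suppose $\Phi(0+)=\infty$, and put $z_n=\epsilon_{4n}$. Let $A$ be the set of times at which there are distinct particles, one for each large $n$, with heights at least $z_{n+2}$. Almost surely $\Hm^\varphi(A\cap I)=\infty$ for every interval $I$.
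\end{lemma}
\begin{proof}
Put $m_n=\lceil\log_2(1/z_n)\rceil$. By \eqref{eps}, $z_{n+1}\leq z_n^{16}$ and $\Phi(z_{n+1})\geq1/\epsilon_{4n+3}\geq z_n^{-8}$. So by \eqref{Phi}, for large $n$,
\begin{equation*}
\sum_{m_n<j\leq m_{n+1}}2^{-j}g_j\geq\tfrac12z_n^{-8}-2^{m_n+1}\varphi(1)\geq z_n^{-7}.
\end{equation*}
Group the integers $j\in(m_n,m_{n+1}]$ according to the value of $\lfloor\log_2g_j\rfloor$, and let $\J_n$ consist of the smallest integer of each group. The sum of $2^{-j}g_j$ over a group is at most four times its first term, and the elements of $\J_n$ have distinct values of $\lfloor\log_2g_j\rfloor$. Hence
\begin{equation*}
\Lambda_n:=\sum_{j\in\J_n}2^{-j}g_j\geq\tfrac14z_n^{-7},\qquad\sum_{i\in\J_n,\ i\leq j}g_i\leq4g_j\quad(j\in\J_n).
\end{equation*}

Fix $I_0$ with $\inf I_0>0$ and take $n_0$ large. Put $\pi_j=2^{-j}g_j/\Lambda_n$, and at level $j$ use \eqref{region} with $x=2^{-j}$ and $\eta=b=1$. By (R3), $p_j\geq\gamma2^{-j}$ with $\gamma=\gamma(1)$. For $j\in\J_n$ this gives two bounds:
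\begin{equation*}
V_j\leq\frac{4g_j}{\gamma\Lambda_n}\leq\frac{16}\gamma z_n^7g_j,\qquad V_j\leq\frac{2^{m_{n+1}}}\gamma\leq z_{n+1}^{-2}.
\end{equation*}
The second bound gives $\Pi_{n-1}\leq\prod_{i\leq n}z_i^{-2}\leq z_n^{-3}$. Combined with the first, this shows that \eqref{hyp} holds with $\delta_n=16z_n^4/\gamma$.

Points with label $0$ belong to $\A(\Xi)$. So by (R1) and (R2), at each $t\in K$ there are distinct particles, one for each $n>n_0$, with heights at least $2^{-m_{n+1}}\geq z_{n+2}$. Thus $K\subseteq A$, and Remark \ref{rem:as} applies.
\end{proof}

\subsection{Upper bound}
For $\varphi\equiv1$ and $\kappa=0$, the next lemma is essentially the argument of \cite[Section 3.5]{Kou}.

\begin{lemma}\label{lem:five}
Suppose $\Phi(0+)=\infty$. Let $B_n$ be the set of $t\leq T$ at which at least five particles have heights in $(\epsilon_{n+1},\epsilon_n]$. Then $B_n$ has a cover by intervals of length at most $\epsilon_n^2$ with expected cost at most $C_\varphi\epsilon_n$.
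\end{lemma}
\begin{proof}
If $\epsilon_{n+1}=\epsilon_n^2$, Lemma \ref{lem:cover} with $\ell=\epsilon_n^4$ gives a cover whose expected number of intervals is at most $C\epsilon_n^{-4}\epsilon_n^5$.

Otherwise $\Phi(\epsilon_{n+1})=1/\epsilon_n$, by the continuity of $\Phi$. The lowest of the five particles has height in $(2^{-j-1},2^{-j}]$ for some $j\geq1$ with $2^{-j}>\epsilon_{n+1}$ and $2^{-j-1}<\epsilon_n$. The other four have heights in $[2^{-j-1},\epsilon_n]$. For each $j$, Lemma \ref{lem:cover} with $\ell=4^{-j-1}$ gives a cover with expected cost at most $C2^j\varphi_j\epsilon_n^4$. By \eqref{Phi}, the sum over $j$ is at most $C\Phi(\epsilon_{n+1})\epsilon_n^4=C\epsilon_n^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:f}]
Suppose $\Phi(0+)<\infty$. By Lemma \ref{lem:cover}, the times $t\leq T$ at which some particle has height in $[2^{-j-1},2^{-j}]$ have a cover with expected cost at most $C2^j\varphi_j$. This is summable by \eqref{Phi}. Every $t\in\T\cap[0,T]$ lies in infinitely many of these sets, so $\Hm^\varphi(\T)=0$.

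Suppose $\Phi(0+)=\infty$. By Lemma \ref{lem:five}, $\limsup B_n$ is almost surely $\Hm^\varphi$-null. At any other time $t\leq T$, the sum of $f$ over the particles is at most a finite number plus $4\sum_nf(\epsilon_n)$. This settles the convergent case. If $\sum_nf(\epsilon_n)=\infty$, then $\sum_nf(z_{n+2})=\infty$ by monotonicity, so $\T(f)$ contains the set $A$ of Lemma \ref{lem:flower}. Neither $B_n$ nor $A$ depends on $f$, so the conclusion holds for all $f$ at once.
\end{proof}

\section{Number of particles in the cloud}\label{sec:size}
\subsection{A product inequality}
Put
\begin{equation*}
y_n(t)=\max\{0,\log_2(1/r_n(t))\}\in[0,\infty],\qquad S_n(t)=y_1(t)+\cdots+y_n(t).
\end{equation*}
For $\alpha=0$, the next proposition says that each height is essentially at most the product of all the larger ones, uniformly in time.

\begin{proposition}\label{prop:product}
Let $\alpha\in[0,1/2)$. Almost surely, every $t\leq T$ outside an $\Hm^\alpha$-null set satisfies
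\begin{equation}\label{product}
(1-2\alpha)\,y_{n+1}(t)\geq(1-n^{-2})\,S_n(t)\quad\text{for all large }n.
\end{equation}
Moreover there is a random $n_1\geq2$ such that, for all $n\geq n_1$ and all $t\leq T$, we have $S_n(t)\geq n^4$ and the inequality \eqref{product} holds with $\alpha=0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:five} with $\varphi\equiv1$. Almost surely there is $L<\infty$ such that $N_t(2^{-2^l})\leq L+4l$ for all $l\geq0$ and $t\leq T$. Hence $y_n(t)\geq2^{(n-L)/4-1}\geq n^4$ for all large $n$, uniformly in $t\leq T$.

Let $B_n'$ be the set of $t\leq T$ with $S_n(t)\geq n^4$ at which the inequality in \eqref{product} fails. It suffices to cover the sets $B_n'$ with summable expected costs for the gauge $r^\alpha$. For $t\in B_n'$ we have $y_{n+1}(t)<\infty$. Put $j_i=\lfloor y_i(t)\rfloor$ and $\sigma=j_1+\cdots+j_n$. Then $j_1\leq\cdots\leq j_{n+1}$, and
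\begin{equation}\label{range}
\sigma\geq n^4-n,\qquad(1-2\alpha)j_{n+1}\leq(1-n^{-2})\sigma+n.
\end{equation}
The height $r_i(t)$ lies in $(2^{-j_i-1},2^{-j_i}]$ if $j_i\geq1$, and in $(1/2,\infty)$ if $j_i=0$. For fixed $j_1,\dots,j_{n+1}$, Lemma \ref{lem:cover} with $\ell=4^{-j_{n+1}-1}$ gives a cover with expected cost at most
\begin{equation*}
C^n(n+1)!\,2^{(1-2\alpha)j_{n+1}-\sigma}.
\end{equation*}
These lengths tend to zero uniformly, since $j_{n+1}\geq\sigma/n\geq n^3-1$. Sum the geometric series in $j_{n+1}$ subject to \eqref{range}. There are at most $(\sigma+1)^n$ choices of $(j_1,\dots,j_n)$ with sum $\sigma$, so the total is at most
\begin{equation*}
C_\alpha C^n(n+1)!\sum_{\sigma\geq n^4-n}(\sigma+1)^n2^{-\sigma/n^2}.
\end{equation*}
For large $n$ we have $(\sigma+1)^n\leq2^{\sigma/(2n^2)}$ throughout this range. The last sum is then at most $Cn^22^{-n^2/2}$, so the total is summable in $n$.
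\end{proof}

\subsection{The densest cloud, Theorem \ref{thm:max}}
The profile $a_n^*=2^{n-2^n}$ satisfies $a_1^*\cdots a^*_{n-1}/a_n^*=2^{n(n-3)/2+2}$. By Theorem \ref{thm:profile}, $\T[a^*]$ is almost surely dense. Let $I\subseteq[0,T]$ be a compact interval.

\begin{proof}[Proof of Theorem \ref{thm:max} (i) and (ii)]
For $n\geq n_1$, Proposition \ref{prop:product} gives $S_{n+1}\geq2(1-n^{-2})S_n$ on $[0,T]$. Hence
\begin{equation*}
U_n(t)=\frac{n-1}n\,2^{-n}S_n(t),\qquad n\geq n_1,
\end{equation*}
is a non-decreasing sequence of continuous functions with values in $(0,\infty]$. Its limit $U$ is lower semicontinuous and attains a minimum $w>0$ on $I$. By compactness, $\min_IU_n\to w$.

If $U(t)<\infty$, then $y_{n+1}(t)=S_{n+1}(t)-S_n(t)=(U(t)+o(1))2^n$. If $U(t)=\infty$, then $2^{-n}y_{n+1}(t)\to\infty$ by \eqref{product}. So $W(t)$ exists and equals $\frac12U(t)\log2$. It is finite on $\T[a^*]$, so $w<\infty$. By \eqref{product} again,
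\begin{equation*}
\min_Iy_{n+1}\geq(1-n^{-2})\,2^n\min_IU_n=(w+o(1))2^n.
\end{equation*}
A minimizer of $U$ gives the matching upper bound. This proves (i).

For (ii), put $\bar r_n=\max_Ir_n$. Then $\max_IN_t(\epsilon)=\Card\{n:\bar r_n>\epsilon\}$, and by (i) we have $\log_2\log(1/\bar r_n)=n+\log_2W_I+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max} (iii)]
Let $Q_l=\int_0^T\Card\{n:0<r_n(u)\leq4^{-l}\}\dif u$. By Lemma \ref{lem:moment} and \eqref{ito}, $\E Q_l\leq C4^{-l}$. So almost surely $Q_l\leq2^{-l-1}$ for large $l$. For such $l$, for $2^{-l-1}<h\leq2^{-l}$ and for $[t,t+h]\subseteq I$, part (ii) gives
\begin{equation*}
\frac1h\int_t^{t+h}N_u\dif u\leq\max_{u\in I}N_u(4^{-l})+1=\log_2\log(1/h)+O(1).
\end{equation*}

For the lower bound, use the construction of Section \ref{sec:proflower} with $a=a^*$ and $\varphi\equiv1$. Almost surely there are $I_0$ in the interior of $I$, an integer $n_0$ and a point $t$ in the corresponding set $K$. If $(a^*_{n+1})^2<h\leq(a_n^*)^2$, then Lemma \ref{lem:active} gives $N_u\geq n-n_0$ for all $u\in[t-h,t]$. Here $n=\log_2\log(1/h)+O(1)$.
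\end{proof}

\subsection{The spectrum, Theorem \ref{thm:spectrum}}
Let $\underline\theta(t)$ and $\overline\theta(t)$ be the lower and upper limits of $N_t(\epsilon)/\log_2\log(1/\epsilon)$ as $\epsilon\downarrow0$. For $\theta\in(0,1]$ and $q=2^{1/\theta}$, note that $1-2D(\theta)=1/(q-1)$.

The lower bound has to hold for all $\theta$ on one event. We therefore use a deterministic Cantor construction, which refines the one in \cite[Section 3.1]{Kou}.

\begin{lemma}\label{lem:speclower}
Almost surely, for every $\theta\in(0,1)$ and every interval $I$, the set $\{t\in I:\underline\theta(t)\geq\theta\}$ has infinite $\Hm^{D(\theta)}$-measure.
\end{lemma}
\begin{proof}
The birth times of first-generation particles with $e\in G(2^{-j},1)$ form a Poisson process of rate $\rho c(1)2^j$. By a union bound over a grid and the Borel-Cantelli lemma, almost surely for all large $j$ every subinterval of $[0,T]$ of length $j^22^{-j}/2$ contains such a birth time. Call a closed interval of length $4^{-j}$ \emph{$j$-good} if some particle has height in $[2^{-j},2^{-j+1})$ throughout it. Then for large $j$, every subinterval of $[0,T]$ of length at least $j^22^{-j}$ contains a $j$-good interval in its interior. The rest of the proof is deterministic.

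Let $I\subseteq[0,T]$, $q=2^{1/\theta}>2$, $\alpha=D(\theta)$ and $j_n=\lceil nq^n\rceil$. Put
\begin{equation*}
d_n=\big\lfloor2^{j_{n+1}-2j_n}/j_{n+1}^2\big\rfloor,
\end{equation*}
which tends to infinity. Start with one $j_{n_0}$-good interval in $I$, where $n_0$ is large. Split each interval chosen at stage $n$ into $d_n$ equal blocks, and choose a $j_{n+1}$-good interval in the interior of each block. At every point $t$ of the resulting Cantor set, $N_t(\epsilon)\geq n-n_0$ whenever $\epsilon<2^{-j_n}$. So $\underline\theta(t)\geq1/\log_2q=\theta$.

The natural probability measure $\nu$ on this set gives mass $\nu_n=\prod_{i=n_0}^{n-1}d_i^{-1}$ to each interval of stage $n$. We have
\begin{equation*}
\sum_{i<n}iq^i=\frac{nq^n}{q-1}-\frac{q^{n+1}-q}{(q-1)^2},
\end{equation*}
and therefore
\begin{equation*}
\log_2(1/\nu_n)=j_n-\sum_{i<n}j_i+O(n^2)=2\alpha j_n+\frac{q^{n+1}}{(q-1)^2}+O(n^2).
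\end{equation*}
Thus $\nu_n=o(4^{-\alpha j_n})$. An interval $J$ with $4^{-j_{n+1}}\leq|J|<4^{-j_n}$ meets at most two intervals of stage $n$, and at most $|J|4^{j_n}d_n+2$ blocks in each. Hence
\begin{equation*}
\nu(J)\leq2|J|4^{j_n}\nu_n+4\nu_{n+1}\leq\big(2\cdot4^{\alpha j_n}\nu_n+4\cdot4^{\alpha j_{n+1}}\nu_{n+1}\big)|J|^\alpha.
\end{equation*}
So $\nu(J)=o(|J|^\alpha)$ uniformly as $|J|\to0$, and the Cantor set has infinite $\Hm^\alpha$-measure.
\end{proof}

\begin{lemma}\label{lem:specupper}
Almost surely, $\dim\{t:\overline\theta(t)\geq\theta\}\leq D(\theta)$ for every $\theta\in(0,1]$.
\end{lemma}
\begin{proof}
Work on the event that Proposition \ref{prop:product} holds for all rational $\alpha$ and integer $T$. Take a rational $\alpha\in(D(\theta),1/2)$, so that $q_\alpha:=1+1/(1-2\alpha)>2^{1/\theta}$. If $t\in\T$ satisfies \eqref{product}, then $\liminf_nS_{n+1}(t)/S_n(t)\geq q_\alpha$. Using \eqref{product} once more gives $\liminf_nn^{-1}\log_2y_n(t)\geq\log_2q_\alpha$. Hence $\overline\theta(t)\leq1/\log_2q_\alpha<\theta$. Outside $\T$ we have $\overline\theta=0$. So $\{\overline\theta\geq\theta\}$ is $\Hm^\alpha$-null.
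\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
The bound $\dim\T_\theta\leq D(\theta)$ follows from Lemma \ref{lem:specupper} if $\theta>0$. If $\theta=0$ it follows from Theorem \ref{thm:f}, which gives $\Hm^\alpha(\T)=0$ for $\alpha>1/2$. It remains to show that the $\Hm^{D(\theta)}$-measure is infinite.

For $\theta=1$, the set $\T_1$ contains the dense set $\T[a^*]$. Let $\theta<1$. The function $D$ is strictly decreasing, so by Lemma \ref{lem:specupper} the set $\{\overline\theta>\theta\}$ is a countable union of sets of dimension less than $D(\theta)$. It is therefore $\Hm^{D(\theta)}$-null. On the other hand, $\{t\in\T\cap I:\underline\theta(t)\geq\theta\}$ has infinite $\Hm^{D(\theta)}$-measure. For $\theta>0$ this is Lemma \ref{lem:speclower}, and for $\theta=0$ it is Theorem \ref{thm:f} with $\varphi(r)=r^{1/2}$ and $f\equiv1$. Removing the null set leaves $\T_\theta\cap I$.
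\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} J. Barral and A.-H. Fan. Covering numbers of different points in Dvoretzky covering. \emph{Bull. Sci. Math.} 129 (2005), 275--317.
\bibitem{BM} P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24 (1996), 1563--1588.
\bibitem{DurandLevy} A. Durand. Singularity sets of L\'evy processes. \emph{Probab. Theory Related Fields} 143 (2009), 517--544.
\bibitem{DurandArcs} A. Durand. On randomly placed arcs on the circle. In \emph{Recent Developments in Fractals and Related Fields}, 343--351. Birkh\"auser, 2010.
\bibitem{FanDv} A.-H. Fan. How many intervals cover a point in Dvoretzky covering? \emph{Israel J. Math.} 131 (2002), 157--184.
\bibitem{FW} A.-H. Fan and J. Wu. On the covering by small random intervals. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004), 125--131.
\bibitem{HW} M. Hairer and J. Weare. The Brownian fan. \emph{Comm. Pure Appl. Math.} 68 (2015), 1--60.
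\bibitem{HO} A. G. Hawkes and D. Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11 (1974), 493--503.
\bibitem{Jaffard} S. Jaffard. The multifractal nature of L\'evy processes. \emph{Probab. Theory Related Fields} 114 (1999), 207--227.
\bibitem{KP} J.-P. Kahane and J. Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22 (1976), 131--145.
\bibitem{Kou} R. Kou. Singular Birth-Death model. arXiv:2611.19362, 2026.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.
\bibitem{RT} C. A. Rogers and S. J. Taylor. Functions continuous and singular with respect to a Hausdorff measure. \emph{Mathematika} 8 (1961), 1--31.
\end{thebibliography}

\end{document}
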